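\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}

\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\operatorname{OPT}}

\title{A Simpler Proof of Lin's Lower Bound\\ for Randomized Online Scheduling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof that randomized online scheduling on $m\ge10^8$ identical machines has competitive ratio at least $\frac{e}{e-1}+\frac1{715}$ [Lin, arXiv 2026].
The inputs are Lin's, up to rounding, but we analyze them with one counting observation and an explicit packing, and we need no convergence estimates.
\end{abstract}

\section{Introduction}\label{sec:introduction}

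An online scheduler receives a list of jobs and must commit each job to one of $m$ identical machines before it sees the rest of the list.
Its cost is the makespan, the largest amount of work given to any machine.
We call it $R$-competitive if its expected cost never exceeds $R$ times the cost of the best schedule for the same list.

The deterministic problem goes back to Graham~\cite{graham}, whose greedy rule has ratio $2-\frac1m$.
For large $m$, the best known algorithm is the $1.9201$-competitive one of Fleischer and Wahl~\cite{fleischer}.
Xiao and Tan~\cite{xiao} recently raised Rudin's lower bound~\cite{rudin} from $1.88$ to $1.887111$.

With randomization, the ratio is $\frac43$ on two machines~\cite{bartal}, and Albers~\cite{albers} achieved $1.916$ in general.
Chen, van Vliet, and Woeginger~\cite{chen} and Sgall~\cite{sgall} independently found lower bounds that approach $\frac{e}{e-1}\approx1.58198$ as $m$ grows.
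Lin~\cite{lin} was the first to pass this value, reaching $\frac{e}{e-1}+\frac1{715}\approx1.58338$.
We know of no other proof of that result.

\paragraph{Our Results.}
We reprove Lin's theorem with the same constant and the same range of $m$: the optimal randomized ratio $R_m^*$ satisfies
\[
    R_m^*\ge\frac{e}{e-1}+\frac1{715}\qquad\text{whenever } m\ge10^8.
\]
The construction is due to Lin.
It uses a geometric prefix interrupted by a block of equal jobs, which either stops early or continues with one or two batches of large jobs.
We also take from~\cite{lin} the parameter values, the form of the two-batch inequality, and the way the inputs are combined.
What is new is a simpler argument for each of the three steps of the analysis.
\begin{itemize}
    \item \emph{The online cost.}
    Lin proves the two-batch inequality by a case analysis on how many jobs of each batch the machines receive.
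    We apply one pigeonhole count three times (Section~\ref{sec:warmup}).
    \item \emph{The offline cost.}
    Lin builds exact packings by inserting the prefix in reverse order, part by part, with all sizes on a common grid.
    We bundle the prefix jobs into pairs and triples, and no divisibility is needed (Section~\ref{sec:main}).
    \item \emph{The dependence on $m$.}
    Lin derives a formula for each $m$ and then estimates how fast each of its ingredients converges.
    We index the inputs by a real number, so the limiting constants appear at once, and $m$ enters the bound only through a term $\frac6m$.
\end{itemize}
Both proofs end by evaluating the same closed-form constant.

\paragraph{Additional Related Work.}
Tich\'y~\cite{tichy} showed that the bound of~\cite{chen,sgall} is not tight for $m=3$.
For deterministic algorithms on four machines, Braun, Chung, and Graham~\cite{braun} simplified the proof of the lower bound $\sqrt3$, and Janke~\cite{janke} has since exceeded it.
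When the machines have different speeds, Chen and Xiao~\cite{chenxiao} proved a randomized lower bound of $e$.

\section{Preliminaries}\label{sec:preliminaries}

An input $I$ is a finite list of jobs with positive sizes.
The load of a machine is the total size of its jobs.
We write $C(I)$ for the makespan of the online algorithm under discussion and $\OPT(I)$ for the smallest possible makespan.
A randomized algorithm is a probability distribution over deterministic ones, and $R_m^*$ is the infimum of all $R$ for which some randomized online algorithm has $\E[C(I)]\le R\OPT(I)$ on all inputs.
Logarithms are natural.

The \emph{profile} of a schedule with loads $\ell_1\le\cdots\le\ell_m$ is the nondecreasing step function
\[
    \ell(t)=\ell_{\lceil tm\rceil},\qquad 0<t\le1.
\]
Its integral is the average load, and fewer than $tm$ machines have load below $\ell(t)$.
The following count replaces the case analysis of~\cite{lin}.

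\begin{observation}\label{obs:count}
Consider a schedule with profile $\ell$.
Let $j\ge0$ be an integer, let $0<s\le1$, and let $u\ge\ell(s)$.
If at least $(j+s)m$ jobs, each of size at least $u$, are added one at a time, then one of them goes to a machine whose load is already at least $ju+\ell(s)$.
\end{observation}

\begin{proof}
Suppose not.
Then a machine with initial load at least $\ell(s)$ receives at most $j$ of the jobs.
Any other machine receives at most $j+1$, because $(j+1)u\ge ju+\ell(s)$.
There are fewer than $sm$ machines of the second kind, so fewer than $jm+sm$ jobs were added.
\end{proof}

In offline schedules, small jobs are handled by Graham's greedy argument~\cite{graham}.

\begin{observation}\label{obs:small}
If $I$ has total size at most $mz+5$, and its jobs larger than $\frac1m$ can be scheduled with makespan at most $z$, then $\OPT(I)\le z+\frac6m$.
\end{observation}

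\begin{proof}
Add each remaining job to a machine of minimum load.
That load is at most $z+\frac5m$, and the job raises it by at most $\frac1m$.
\end{proof}

\section{Warmup: The Online Cost}\label{sec:warmup}

The bounds on the online cost do not depend on the individual sizes in the prefix.
In this section, the \emph{prefix} is any input with total size $m$ and at least $m$ jobs.
We derive three families of inputs from it.
\begin{itemize}
    \item For $0<t\le1$, the input $I_t$ is the prefix without its last $m-\lceil tm\rceil$ jobs.
    \item For $0<t<\frac12$, the input $J_t$ is the prefix followed by a first batch of $\lceil(\frac12+t)m\rceil$ jobs of size $u_t=1/(\frac12-t)$.
    \item For $0<t<\frac12$, the input $J'_t$ is $J_t$ followed by a second batch of $\lceil\frac m2\rceil$ jobs of size $2u_t$.
\end{itemize}
The first inequality below is the classical one~\cite{chen,sgall}, and the second is a version of Lin's two-batch inequality.

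\begin{lemma}\label{lem:online}
If a deterministic online algorithm has profile $\ell$ at the end of the prefix, then
\begin{align}
    C(I_t)&\ge\ell(t) &&\text{for } 0<t\le1,\label{eq:stop}\\
    C(J_t)+C(J'_t)&\ge4u_t+\ell(t)+\ell\bigl(\tfrac12+t\bigr) &&\text{for } 0<t<\tfrac12.\label{eq:batches}
\end{align}
\end{lemma}

\begin{proof}
At least $\lceil tm\rceil$ machines get none of the last $m-\lceil tm\rceil$ jobs of the prefix.
One of them ends the prefix with load at least $\ell(t)$, and it already had this load after $I_t$.
This proves~\eqref{eq:stop}.

For~\eqref{eq:batches}, write $s=\frac12+t$ and $u=u_t=\frac1{1-s}$.
Since $(1-s)\ell(s)\le\int_0^1\ell=1$, we have $\ell(t)\le\ell(s)\le u$.
We apply Observation~\ref{obs:count} three times.
The first batch has at least $sm$ jobs, so
\begin{equation}\label{eq:first}
    C(J_t)\ge u+\ell(s).
\end{equation}
Next, view each job of the second batch as two jobs of size $u$ sent to the same machine.
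The two batches then have at least $(1+s)m$ jobs, so
\begin{equation}\label{eq:second}
    C(J'_t)\ge2u+\ell(s).
\end{equation}
Finally, without this splitting the two batches have at least $(1+t)m$ jobs, so some job goes to a machine of load at least $u+\ell(t)$.
If it is in the first batch, then $C(J_t)\ge2u+\ell(t)$, and we add~\eqref{eq:second}.
Otherwise $C(J'_t)\ge3u+\ell(t)$, and we add~\eqref{eq:first}.
\end{proof}

\section{The Main Lower Bound}\label{sec:main}

It remains to choose a prefix for which the inputs of Section~\ref{sec:warmup} are cheap offline.

\begin{theorem}[Lin~\cite{lin}]\label{thm:main}
If $m\ge10^8$, then
\[
    R_m^*\ge\frac{e}{e-1}+\frac1{715}.
\]
\end{theorem}

Let $x=0.038$ and $d=0.06$.
We sample the job sizes from the limiting shape of Lin's prefix,
\[
    f(t)=
    \begin{cases}
        (1-d)e^{t+d-1}, & 0\le t\le\frac12,\\
        e^{d-1/2}, & \frac12<t\le\frac12+d,\\
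        e^{t-1}, & \frac12+d<t\le1.
    \end{cases}
\]
This function is positive and nondecreasing, with $f(1)=1$ and $f(\frac12)=0.94e^{-0.44}<\frac{0.94}{1.44}<\frac23$.
The prefix ends with $m$ \emph{large} jobs of sizes $f(0),f(\frac1m),\ldots,f(\frac{m-1}m)$, in this order.
They are preceded by jobs of size at most $\frac1m$ that bring the total size to exactly $m$.

Put $F(t)=1-\int_t^1f$.
Then $F=f$ on the last piece.
On the middle piece, $F$ rises linearly from $(1-d)e^{d-1/2}=f(\frac12)$ to $e^{d-1/2}$.
Since $f'=f$ on the first piece, it follows that $F=f$ there too.
In particular, $F\le f$ on $[0,1]$.

\begin{lemma}\label{lem:offline}
Let $m\ge100$.
Then $\OPT(I_t)\le f(t)+\frac6m$ for $0<t\le1$.
For $0<t\le x$, we have $\OPT(J_t)\le u_t+\frac6m$ and $\OPT(J'_t)\le2u_t+\frac6m$.
\end{lemma}

\begin{proof}
We check the two conditions of Observation~\ref{obs:small} for each input.
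The large jobs of $I_t$ have size at most $f(t)$, and each can have its own machine.
As $f$ is nondecreasing and $f(1)=1$, the total size of $I_t$ is
\[
    m+1-\sum_{i=\lceil tm\rceil}^{m}f\Bigl(\frac im\Bigr)
    \le m+1-m\int_t^1f
    =mF(t)+1\le mf(t)+1.
\]

Now let $t\le x$ and $u=u_t$, so that $2<u<\frac52$.
The prefix has total size $(\frac12-t)mu$.
Hence $J_t$ and $J'_t$ have total sizes at most $(m+1)u<mu+5$ and $2(m+1)u<2mu+5$, respectively.

The first $\lceil\frac m2\rceil$ large jobs of the prefix have size at most $\frac23$, and the others have size at most $1$.
Bundle the former into triples and the latter into pairs, allowing one incomplete bundle of each kind.
Let each job of the first batch be a bundle by itself.
Every bundle has size at most $u$, and the number of bundles is at most
\[
    \Bigl\lceil\frac m6\Bigr\rceil+\Bigl\lceil\frac m4\Bigr\rceil+\lceil0.538m\rceil\le0.96m+3\le m-1.
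\]
For $J_t$, one bundle per machine gives makespan at most $u$.
For $J'_t$, two bundles per machine use at most $\lfloor\frac m2\rfloor$ machines.
This leaves a machine for each job of the second batch and gives makespan at most $2u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take an $R$-competitive randomized algorithm, and let $L(t)=\E[\ell(t)]$ be its expected profile at the end of the prefix.
This is a step function with $\int_0^1L=1$.
Taking expectations in Lemma~\ref{lem:online} and using Lemma~\ref{lem:offline}, we get
\begin{align*}
    L(t)&\le R\bigl(f(t)+\tfrac6m\bigr) &&\text{for } 0<t\le1,\\
    L(t)+L\bigl(\tfrac12+t\bigr)+4u_t&\le R\bigl(3u_t+\tfrac{12}m\bigr) &&\text{for } 0<t\le x.
\end{align*}
Integrate the first inequality over $T=(x,\frac12]\cup(\frac12+x,1]$ and the second over $(0,x]$, and add the results.
The terms in $L$ cover $(0,1]$ exactly once, so
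\begin{equation}\label{eq:bound}
    1+4H\le R\Bigl(Q+3H+\frac6m\Bigr),
\end{equation}
where, since $x\le d$ and $F(x)=f(x)$,
\[
    H=\int_0^xu_t\,dt=-\log0.924,\qquad
    Q=\int_Tf=1-F(x)-xe^{d-1/2}=1-0.94e^{-0.902}-0.038e^{-0.44}.
\]

We now substitute numbers.
The power series of the exponential and the logarithm give
\[
    e>2.7182818,\qquad e^{-0.902}>0.405757,\qquad e^{-0.44}>0.644036,\qquad H<0.0790433.
\]
Thus $\rho=1.5833754$ exceeds $\frac{e}{e-1}+\frac1{715}$, and $Q+\frac6m<0.5941152$ for $m\ge10^8$.
If $R\le\rho$, then~\eqref{eq:bound} yields
\[
    1\le\rho\Bigl(Q+\frac6m\Bigr)+(3\rho-4)H<0.9407074+0.0592925<1,
\]
a contradiction.
Hence $R>\rho$, which proves the theorem.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Lin's lower bound follows by integrating two pointwise bounds on the expected load profile.
One is classical.
The other comes from counting the two batches by volume and by number of jobs.
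We have not improved the constant: the bound in~\eqref{eq:bound} tends to Lin's limit $\frac{1+4H}{Q+3H}\approx1.5833766$, which is so close to the stated value that the last step needs seven decimal places.
Observation~\ref{obs:count} holds for every $j$, and we used only $j=0$ and $j=1$.
It would be interesting to know whether it leads to a larger bound when there are more than two batches.

\paragraph{AI Use Statement.}
This note was written by an AI model, Claude.
Its arithmetic was not checked by running code.

\begin{thebibliography}{99}

\bibitem{albers}
S.~Albers.
On randomized online scheduling.
In \emph{Proc.\ 34th ACM Symposium on Theory of Computing}, pages 134--143, 2002.

\bibitem{bartal}
Y.~Bartal, A.~Fiat, H.~Karloff, and R.~Vohra.
New algorithms for an ancient scheduling problem.
\emph{Journal of Computer and System Sciences}, 51:359--366, 1995.

\bibitem{braun}
O.~Braun, F.~Chung, and R.~L. Graham.
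Lower bounds for online scheduling on four processors.
\emph{Journal of Scheduling}, 28:529--544, 2025.

\bibitem{chen}
B.~Chen, A.~van Vliet, and G.~J. Woeginger.
A lower bound for randomized on-line scheduling algorithms.
\emph{Information Processing Letters}, 51:219--222, 1994.

\bibitem{chenxiao}
T.~Chen and J.~Xiao.
Improved bounds for online makespan scheduling on related machines.
arXiv:2611.38415, 2026.

\bibitem{fleischer}
R.~Fleischer and M.~Wahl.
On-line scheduling revisited.
\emph{Journal of Scheduling}, 3:343--353, 2000.

\bibitem{graham}
R.~L. Graham.
Bounds for certain multiprocessing anomalies.
\emph{Bell System Technical Journal}, 45:1563--1581, 1966.

\bibitem{janke}
M.~Janke.
Lower bounds above $\sqrt3$ for online makespan minimization on four identical machines.
arXiv:2611.10440, 2026.

\bibitem{lin}
J.~Lin.
An improved lower bound for randomized online scheduling.
arXiv preprint, November 2026.

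\bibitem{rudin}
J.~F. Rudin III.
\emph{Improved Bounds for the On-line Scheduling Problem}.
PhD thesis, University of Texas at Dallas, 2001.

\bibitem{sgall}
J.~Sgall.
A lower bound for randomized on-line multiprocessor scheduling.
\emph{Information Processing Letters}, 63:51--55, 1997.

\bibitem{tichy}
T.~Tich\'y.
Randomized on-line scheduling on three processors.
\emph{Operations Research Letters}, 32:152--158, 2004.

\bibitem{xiao}
J.~Xiao and Z.~Tan.
Improved lower bounds for online parallel machine scheduling.
arXiv:2611.32565, 2026.

\end{thebibliography}

\end{document}
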